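\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\avt}[1]{\langle #1\rangle_{\sim}}
\newcommand{\E}{{\rm e}}
\newcommand{\cL}{{\cal L}}

\begin{document}

\title{Sound, correlations, and the zeros of the convective Lyapunov spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giacomelli, Hegger, Politi, and Vassalli conjectured that correlations in
one-dimensional chaotic systems travel at a velocity where the convective
Lyapunov exponent vanishes. I disprove this identity and derive a strict
inequality for oscillator chains. Three cases are treated rigorously. (i) In
chains of Fermi-Pasta-Ulam type, the convective spectrum of the mean
perturbation is bounded below in terms of the maximum Lyapunov exponent and
equilibrium thermodynamics. For every anharmonic potential in this class and
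almost every Gibbs state, chaos makes this spectrum strictly positive at the
speed of sound. (ii) In a smooth, mixing, uniformly expanding lattice of
maps, correlations outrun typical infinitesimal perturbations by an
arbitrarily large factor. (iii) In a second such lattice, they lag behind by
an arbitrarily large factor.
\end{abstract}

\maketitle

Lyapunov exponents determine entropies and dimensions of chaotic systems, but
it is less clear what they say about quantities that are measured directly.
Giacomelli {\it et al.}~\cite{GHPV} proposed that they also fix the velocity
of correlations. Their evidence came from a Fermi-Pasta-Ulam (FPU) chain, the
complex Ginzburg-Landau equation, and a laser with delayed feedback. In this
Letter I show that the proposed identity can fail in both directions. I also
prove that, in chaotic oscillator chains, sound is generically strictly slower
than the front of the mean perturbation.

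The conjecture compares two velocities. The first is read from the stationary
correlation $C(n,t)=\av{w_n(t)w_0(0)}$ of a local observable with zero mean.
It is the velocity $\overline v$ for which $C(vt,t)$ decays most slowly.

The second comes from tangent space. Let $G_n(t)$ be the Jacobian of the
variables at site $n$ and time $t$ with respect to those at site $0$ and time
$0$, and let $|G_n|$ be the sum of the moduli of its entries. The convective
exponent $\Lambda(v)$ measures the growth of $|G_n(t)|$ along $n=vt$
\cite{DK}. As in Ref.~\cite{GHPV}, I obtain it by a Legendre transform
\cite{PT}, which gives the concave envelope of these growth rates. Treating
both directions together, set, for $\mu\ge0$,
\begin{gather}
Z(\mu,t)=\sum_n \E^{\mu|n|}|G_n(t)| ,\nonumber\\
\lambda(\mu)=\limsup_{t\to\infty}\frac{\av{\ln Z}}{t},\qquad
\lambda_1(\mu)=\limsup_{t\to\infty}\frac{\ln\av{Z}}{t},\\
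\Lambda(v)=\inf_{\mu\ge0}\,[\lambda(\mu)-\mu|v|],\qquad
\Lambda_1(v)=\inf_{\mu\ge0}\,[\lambda_1(\mu)-\mu|v|] .\nonumber
\end{gather}
On a ring, the upper limit of infinite size is taken first. I call $\Lambda$
the typical spectrum and $\Lambda_1$ the mean spectrum. Jensen's inequality
gives $\lambda\le\lambda_1$, and $\lambda(0)$ is the maximum Lyapunov
exponent. Let $v^*$ and $v_1^*$ be the suprema of the speeds at which
$\Lambda$ and $\Lambda_1$ are nonnegative. The conjecture states that
$\Lambda(\overline v)=0$.

Today $v^*$ is known as the butterfly velocity \cite{KHN}. Simulations show
that finite perturbations can exceed it \cite{TGP}. In spin systems it can be
nonzero while correlations merely diffuse \cite{Das}, and it approaches the
spin-wave velocity at low temperature \cite{BBM}. For FPU chains, fluctuating
hydrodynamics predicts correlation peaks that move at the thermodynamic speed
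of sound $c$ \cite{Spohn}. Locality bounds $c$ by a Lieb-Robinson velocity
\cite{Del}. Assuming a hydrodynamic response, Lucas \cite{Lucas} bounded $c$
by the speed at which quantum commutators spread, and noted that in
holographic models sound can outrun the front of exponential growth. These
inequalities allow equality. I know of no earlier proof of a strict inequality
for a Hamiltonian chain, and of no rigorous counterexample to the conjecture
in a smooth, mixing, chaotic system with propagating correlations.

The strict inequality has a simple origin. A signal covering a distance $n$
depends on about $2n$ sites. With an exponentially small probability, these
sites look like a sample of another Gibbs state, in which sound is faster. The
gain in speed is linear in the change of state, while the entropic cost is
quadratic. Fluctuations of conserved densities inside a light cone have been
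used in a similar way to bound diffusion constants \cite{MKP}.

The first system is a ring of $L=2M+1$ oscillators, $|n|\le M$, with stretches
$r_n$ and momenta $p_n$:
\begin{equation}
\dot r_n=p_{n+1}-p_n,\qquad \dot p_n=J_{n-1}-J_n,\qquad J_n=-V'(r_n).
\label{chain}
\end{equation}
I assume that $V$ is $C^2$, that $V''$ grows at most polynomially, and that
$V''$ exceeds a positive constant outside a bounded interval. This includes
the quartic FPU potentials, with or without a cubic term, and double wells.
Put $e_n=p_n^2/2+V(r_n)$. The Gibbs state $\nu$ at temperature $T$ and
pressure $P$ is the invariant product measure with single-site weight
$\exp[-(e_n+Pr_n)/T]$. Let $\Pi_n$ be the orthogonal projection of $J_n$, in
$L^2(\nu)$, on the span of $r_n-\av{r}$ and $e_n-\av{e}$. The adiabatic speed
of sound is given by \cite{Spohn}
\begin{equation}
c^2=\av{\Pi_0^2}/T=-(\partial P/\partial\ell)_s ,
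\label{sound}
\end{equation}
where $\ell=\av{r}$ and $s$ is the entropy per site.

Let $\tilde\nu$ be a second Gibbs state, whose quantities carry a tilde. Write
$\rho_n$ for the ratio of the single-site densities of $\tilde\nu$ and $\nu$,
and $h=\av{\rho_0\ln\rho_0}$ for the relative entropy per site. Finite
perturbations are measured by the decorrelator
\begin{equation}
d_k(t)=\av{\,|p_0(t)-p_0^{(k)}(t)|\,}.
\end{equation}
The superscript denotes a copy of the system in which the initial data of site
$k$ have been redrawn independently. Both $d_k$ and the Lyapunov exponents
refer to $\nu$.

{\it Theorem 1.} Let $\nu$ and $\tilde\nu$ be any two Gibbs states. If
$0<v<\tilde c$ and $b>2h$, then for all large $t$
\begin{equation}
\liminf_{L\to\infty}\sum_{|k|>vt}\E^{b|k|}\,d_k(t)\ \ge\ 1 .
\label{damage}
\end{equation}
Moreover, for every $\mu\ge0$, every $|v|\le\tilde c$, and every finite
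$\lambda_0\le\lambda_1(0)$,
\begin{equation}
\lambda_1(\mu)\ge\tilde c\,(\mu-2h),\qquad
\Lambda_1(v)\ge\lambda_0\Big(1-\frac{|v|}{\tilde c}\Big)-2h|v| .
\label{main}
\end{equation}
In particular, if $\lambda_0>0$,
\begin{equation}
\frac1{v_1^*}\ \le\ \inf_{\tilde\nu}
\Big(\frac1{\tilde c}+\frac{2h}{\lambda_0}\Big).
\label{speed}
\end{equation}

One may take $\lambda_0$ to be the ordinary maximum Lyapunov exponent. The
proof has three steps and assumes neither ergodicity nor hydrodynamics. The
letter $A$ denotes constants independent of $L$, $t$, and the site indices.

The first step shows that in the state $\tilde\nu$ some correlation travels
at least as fast as $\tilde c$. Let $K_n(t)=\avt{p_n(t)\tilde\Pi_0(0)}$, which
vanishes at $t=0$ by parity in $p$. Summation by parts gives
\begin{equation}
\frac{d}{dt}\sum_n nK_n=\sum_n\avt{J_n(t)\tilde\Pi_0}
-L\avt{J_M(t)\tilde\Pi_0}.
\end{equation}
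Since $\sum_n\tilde\Pi_n$ is conserved, translation invariance and
stationarity reduce the first term to
$\avt{J_0\tilde\Pi_0}=\tilde c^2\tilde T$.

The second term vanishes as $L\to\infty$, uniformly on any bounded interval
$[0,t]$, by a standard locality argument \cite{MPPT}. Redraw site $0$ from
$\tilde\nu$. The copy is independent of $\tilde\Pi_0$, so $J_M$ may be
replaced by $J_M-J_M^{(0)}$. On $[0,t]$, the stretch $|r_n|$ is at most
$|r_n(0)|+\int_0^t(|p_n|+|p_{n+1}|)$, and by stationarity each moment of this
quantity is bounded uniformly in $L$. Fix $\kappa>0$. All stretches of both
copies, and the initial momenta at site $0$, then stay below $L^\kappa$ in
modulus, except on an event whose probability decays faster than any power of
$L$. That event is negligible by the Cauchy-Schwarz inequality. For small
$\kappa$ and large $L$, one has $|V''|\le\sqrt L$ on $[-L^\kappa,L^\kappa]$.
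Outside the exceptional event, iterating the integral form of
Eq.~(\ref{chain}) therefore bounds the difference between the copies at site
$M$ by $4L^\kappa\sum_{k\ge M}(3\sqrt L\,t)^k/k!$. This also decays faster
than any power of $L$. Hence
\begin{equation}
\sum_n nK_n(t)=\tilde c^2\tilde T\,t+o(1)\qquad(L\to\infty).
\label{sumrule}
\end{equation}

The $K_n$ have no definite sign, so this sum rule alone does not locate them.
Put $m=vt$ and
\[
\tau=\sum_{|n|>m}|n||K_n|,\qquad Q(q)=\sum_{|n|\le m}K_n\E^{iqn}.
\]
If $q$ is a multiple of $2\pi/L$, stationarity, independence of the sites, and
the Cauchy-Schwarz inequality give
\[
\Big|\sum_nK_n\E^{iqn}\Big|=\frac1L\Big|\Big\langle\sum_np_n(t)\E^{iqn}
\sum_j\tilde\Pi_j\E^{-iqj}\Big\rangle_{\sim}\Big|\le\tilde c\,\tilde T .
\]
Thus $|Q|\le\tilde c\tilde T+\tau/m$ on this grid. Bernstein's inequality
\cite{Zyg} states that $\max|dQ/dq|\le m\max|Q|$ for a trigonometric
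polynomial of degree at most $m$. Every $q$ lies within $\pi/L$ of the grid,
so $\max|Q|\le(\tilde c\tilde T+\tau/m)/(1-\pi m/L)$. Applying Bernstein's
inequality again at $q=0$ gives
$|\sum_nnK_n|\le(m\tilde c\tilde T+2\tau)/(1-\pi m/L)$. With
Eq.~(\ref{sumrule}), this yields
\begin{equation}
\liminf_{L\to\infty}\tau\ \ge\ \tfrac12\,\tilde c\,\tilde T\,(\tilde c-v)\,t .
\label{tail}
\end{equation}

The second step transfers this estimate to $\nu$. Changing the measure on the
whole ring would cost a factor exponential in $L$, so I change it one site at
a time. Order the sites as $0\prec1\prec-1\prec2\prec-2\prec\cdots$ and let
$R_k=\prod_{i\prec k}\rho_i$, a product of at most $2|k|$ factors. For each
$j$,
\[
\prod_i\rho_i=R_j\rho_j+\sum_{k\succ j}R_k(\rho_k-1).
\]
Define $W_{jj}=\tilde\Pi_jR_j\rho_j$, and $W_{jk}=\tilde\Pi_jR_k(\rho_k-1)$
for $k\succ j$. Each $W_{jk}$ has zero $\nu$-average over site $k$ when the
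other sites are held fixed. Consequently
\begin{equation}
K_{-j}(t)=\avt{p_0(t)\tilde\Pi_j}
=\sum_{k\succeq j}\av{\,[p_0(t)-p_0^{(k)}(t)]\,W_{jk}}.
\label{tele}
\end{equation}

Choose $b_0$ with $2h<b_0<b$. For small $\alpha>0$, the quantity
$h_\alpha=\alpha^{-1}\ln\av{\rho_0^{1+\alpha}}$ is finite and nonnegative, and
it tends to $h$ as $\alpha\to0$. Fix $\alpha\in(0,1)$ so small that
$\av{|\tilde\Pi_0\rho_0|^{1+\alpha}}$ is finite and
$2h_\alpha<(1-\alpha)b_0$. By independence,
$\av{|W_{jk}|^{1+\alpha}}\le A\E^{2\alpha h_\alpha|k|}$. Let $W^>_{jk}$ equal
$W_{jk}$ where $|W_{jk}|>\E^{b_0|k|}$, and zero elsewhere. Then
\[
\av{|W^>_{jk}|^{1+\alpha^2}}\le
A\exp\{\alpha|k|\,[2h_\alpha-(1-\alpha)b_0]\},
\]
which decays exponentially in $|k|$. At all times, both momenta in
Eq.~(\ref{tele}) are Gaussian with variance $T$. By H\"older's inequality, the
contribution of $W^>_{jk}$ is at most $A\E^{-\gamma|k|}$ for some $\gamma>0$.
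The rest of $W_{jk}$ contributes at most $\E^{b_0|k|}d_k(t)$. Summing over $j$
gives
\begin{equation}
\tau\le\sum_{|k|>vt}2k^2\big[\E^{b_0|k|}d_k(t)+A\E^{-\gamma|k|}\big].
\end{equation}
For large $t$, the right side is at most
$1+\sum_{|k|>vt}\E^{b|k|}d_k(t)$, while the bound (\ref{tail}) exceeds $2$.
This proves Eq.~(\ref{damage}).

The third step passes to infinitesimal perturbations through the $L^1$
Poincar\'e inequality \cite{BH}. Let $X$ and $Y$ be independent, each with
density $\varrho$ and distribution function $F$. Writing $u(X)-u(Y)$ as an
integral of $u'$ gives $\av{|u(X)-u(Y)|}\le2\int F(1-F)|u'|$. For the laws of
$p_k$ and $r_k$ one has $F(1-F)\le A\varrho$, because $\varrho$ is positive
and continuous and $(\ln\varrho)'\to\mp\infty$ at $\pm\infty$. Redrawing first
$r_k$ and then $p_k$ therefore gives
\begin{equation}
d_k(t)\le A\av{|G_{-k}(t)|}.
\label{poincare}
\end{equation}

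If $\mu>2h$, take $2h<b<\mu$. Equations (\ref{damage}) and (\ref{poincare})
give $\liminf_L\av{Z}\ge A^{-1}\E^{(\mu-b)vt}$. Letting $v\to\tilde c$ and
$b\to2h$ yields the first bound in Eq.~(\ref{main}). That bound also holds for
$\mu\le2h$, since momentum conservation implies $Z\ge1$. Next, $Z$ increases
with $\mu$, so $\lambda_1(\mu)\ge\lambda_0$. Averaging these two lower bounds
on $\lambda_1(\mu)$ with weights $|v|/\tilde c$ and $1-|v|/\tilde c$ gives the
bound on $\Lambda_1$. Its zero gives Eq.~(\ref{speed}), and the proof is
complete.

{\it Corollary.} One always has $\Lambda_1(c)\ge0$. Call a state regular if
the gradient of $c(T,P)$ does not vanish there. At a regular state,
\begin{equation}
\Lambda_1(c)=0\quad\text{if and only if}\quad\lambda_1(0)=0 .
\end{equation}
If the chain is chaotic at a regular state, then $\Lambda_1(c)>0$ and
$v_1^*>c$. Unless $V$ is quadratic, the regular states form an open set of
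full measure.

The first claim is Eq.~(\ref{main}) with $\tilde\nu=\nu$. Since
$\Lambda_1(c)\le\lambda_1(0)$, it also gives the ``if'' part. For the
converse, regard $c$ as a function of the mean energy and stretch. Let
$\sigma^2$ be the variance of $Y=e_0\,\partial_ec+r_0\,\partial_\ell c$, which
is positive at a regular state. The Gibbs state with
$\rho_0\propto\E^{\delta Y/\sigma}$ has $\tilde c=c+\sigma\delta+O(\delta^2)$
and $h=\delta^2/2+O(\delta^3)$. For $\lambda_0>0$ and small $\delta>0$,
Eqs.~(\ref{main}) and (\ref{speed}) then give $\Lambda_1(c)>0$ and $v_1^*>c$.
With $\delta=\sigma\lambda_0/2c^2$, the expansion of the bound for small
$\lambda_0$ at fixed thermodynamic data is
\begin{equation}
v_1^*-c\ \ge\ \frac{\sigma^2\lambda_0}{4c^2}+O(\lambda_0^2).
\end{equation}

Since $c(T,P)$ is real analytic, the last claim can fail only if $c$ is
constant. Suppose that it is. The specific heat at fixed $P$ is at least
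$1/2$, so $(P,s)$ ranges over the whole plane. By Eq.~(\ref{sound}), the
enthalpy has the form $-P^2/2c^2+a_1(s)P+a_0(s)$. Its derivative with respect
to $s$ is $T$, which is positive for all $P$, so $a_1$ is constant. Hence
$\ell=a_1-P/c^2$ at every temperature. The Laplace transform of $\E^{-V/T}$ is
then that of a Gaussian, and $V$ is quadratic. This proves the corollary.

The same lower bounds hold for higher moments of $|G_n|$, including the root
mean square that corresponds to a classical out-of-time-order correlator. If
$V''$ is bounded, the tangent equations give
$\lambda_1(\mu)\le(1+\E^\mu)\max(1,\sup|V''|)$, so $v_1^*$ is finite. This
covers FPU potentials continued quadratically beyond an arbitrarily large
stretch. For an unmodified quartic potential, rare hot regions may make
$\lambda_1$ infinite. Equation (\ref{damage}) remains informative in that
case, because $d_k\le2\sqrt T$.

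For the potential $V=r^2/2+r^4/4$ of Ref.~\cite{GHPV} at zero mean stretch,
one has $P=0$ and $c^2=T/\av{r^2}$. Thus $c^{-2}$ is the mean of $z^2$ under
the weight $\exp(-z^2/2-Tz^4/4)$. Since $z^2$ and $z^4$ have positive
covariance, $dc/dT>0$, and every temperature is regular.

The value of $c$ can also be compared with the published zeros of the typical
spectrum. Integration by parts gives
$\av{r^{k+2}}+\av{r^{k+4}}=(k+1)T\av{r^k}$. The energy per particle is
therefore $e=T(3+c^{-2})/4$. For $\xi,\zeta>0$, the inequality
$\av{r^2(r^4-\xi r^2+\zeta)^2}\ge0$ becomes
\begin{equation}
c^2\le1+\frac{21T^2+3T[(\xi+1)^2+2\zeta]+\zeta^2}
{(10\xi+12)T+(\xi+1)^2+2\zeta(\xi+1)} .
\label{moment}
\end{equation}
The choice $(T,\xi,\zeta)=(11.1,13,32)$ gives $c^2<5.6$, and hence $e>8.8$.
The choice $(1.17,3,1.5)$ gives $c^2<2.27$ and $e>1$. Both $c$ and $e$
increase with $T$, which yields the bounds in Table~\ref{tab}. The zeros
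measured in Ref.~\cite{GHPV} exceed $c$ by at least nine and four times their
quoted errors. The correlation velocities measured there, $2.47\pm0.04$ and
$1.53\pm0.05$, are less precise. If the peaks settle at $c$ at long times, as
hydrodynamics predicts, the conjecture also fails for the typical spectrum of
this chain. This comparison is evidence, not a proof.

The two remaining systems give a proof for the typical spectrum. They are
infinite lattices of maps with two angles $x_n,y_n\in\mathbb R/\mathbb Z$ per
site. Unlike the solvable lattice of Ref.~\cite{GS}, they are nonlinear.

{\it Theorem 2.} Let $0<\eta<1$ and let $D\ge1$ be an integer. There are two
translation-invariant, finite-range, $C^\infty$ lattice maps, I and II, with
the following properties. Each preserves Lebesgue measure, is mixing, and at
least doubles the Euclidean length of every tangent vector. In each, the
observable $w_n=\cos2\pi x_n+\cos2\pi y_n$ satisfies
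\begin{equation}
C(n,t)=0\quad(n\ne\pm t),\qquad |C(\pm t,t)|\ge\tfrac12(1-\eta)^t ,
\label{peaks}
\end{equation}
so that $\overline v=\pm1$. In lattice I, almost surely $G_n(t)=0$ for all
$|n|>\eta t$ once $t$ is large, and $\Lambda(v)=-\infty$ for $|v|>\eta$. In
lattice II, $|G_n(t)|\ge2^t$ for $|n|\le Dt$ on every orbit, and
$\Lambda(v)\ge\ln2$ for $|v|\le D$.

Because these bounds hold for $G_n$ itself, they refute the conjecture whether
$\Lambda$ is defined along rays or by a Legendre transform.

Both lattices use the same local map. For $0<a<1$, define an odd function
$\varphi$ by
\[
\E^{2\pi i\varphi(\theta)}=\frac{\E^{2\pi i\theta}+a}{1+a\E^{2\pi i\theta}},
\qquad \varphi(0)=0 .
\]
It satisfies $\varphi(\theta+1)=\varphi(\theta)+1$,
$\varphi'\ge(1-a)/(1+a)$, and $\av{\E^{2\pi i\varphi}}=a$. For an integer
$N\ge3$, let $g(x)=x+\varphi(Nx)$. This is a Blaschke map of the circle
\cite{SBJ}. It preserves Lebesgue measure, because for $j\ge1$ the function
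$\E^{2\pi ijg(x)}$ contains only positive harmonics.

One time step consists of three operations. First, an invertible,
volume-preserving coupling $H$ acts. Then every $x$ moves one site to the
right and every $y$ one site to the left. Finally, $g$ is applied three times
to every angle. I fix $a$ so that $(2D+4)\sqrt{2-2a}\le\eta/4$ and choose $N$
last. From now on, $A$ is independent of $N$.

In lattice I, the coupling acts separately on each pair $(x_n,y_{n+1})$. It
gives a quarter turn to most of each cell of an $N\times N$ grid, in the
manner of Anosov and Katok \cite{AK}. To construct it, consider the
Hamiltonian $I=(\theta_1^{2m}+\theta_2^{2m})^{1/m}$, with $m$ a positive
integer. It is homogeneous of degree two, so all its nontrivial orbits have
the same period. By fourfold symmetry, the flow over a quarter period is a
rotation by $90^\circ$. Take $I_0<I_1<1/4$. Let $\Gamma$ move each point of
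the square $[-\frac12,\frac12]^2$ along this flow for a time that depends
smoothly on $I$. This time is a quarter period for $I\le I_0$ and zero for
$I\ge I_1$. Then $\Gamma$ is smooth, odd, and area preserving. It is the
identity near the boundary and a quarter turn on the core $I<I_0$. Choose $m$
and $I_0$ so that the core has area greater than $1-\epsilon$, where
$\epsilon=\eta/12$. The coupling applies a copy of $\Gamma$, scaled by $1/N$,
in the cell centred at each point of $N^{-1}\mathbb Z^2$.

In lattice II, the coupling consists of two successive shears,
\begin{equation}
x_n\to x_n+\sum_{|j|\le D}\varphi(Ny_{n+j}),\qquad\text{then}\qquad
y_n\to y_n+\sum_{|j|\le D}\varphi(Nx_{n+j}).
\label{shear}
\end{equation}
In both lattices the derivative of $H^{-1}$ has norm at most $AN^2$, while the
three applications of $g$ expand by at least $N^3/A$. This gives the stated
expansion for large $N$.

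Let $\theta$ denote the collection of all $Nx_n$ and $Ny_n$, modulo $1$. In
each layer (the cell map, a shear, or $g$), the increment of an angle depends
only on $\theta$. Hence $\theta$ evolves autonomously and preserves Lebesgue
measure. Its transfer operator $\cL$ is defined by
$\av{f(\theta(1))\,u(\theta(0))}=\av{f\,\cL u}$. For a smooth local function
$u(\theta)$, write $\|u\|$ for the supremum norm and
$[u]=\sum_i\|\partial u/\partial\theta_i\|$. Then $\|u-\av u\|\le[u]$.

On a single $\theta_i$, the map $g$ acts with slope $S=1+N\varphi'$. Its
transfer operator $\cL_g$ sums $u/S$ over preimages. It is positive and fixes
constants, and differentiation gives
\[
(\cL_gu)'=\cL_g\Big(\frac{u-u(0)}{S}\Big)' .
\]
Both $1/S$ and its derivative are $O(1/N)$. A layer of maps $g$ thus
multiplies $[u]$ by at most $A/N$. The coupling multiplies $[u]$ by at most
$AN^2$, and no layer increases $\|u\|$.

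Now follow an angle that moves to the right, and set
$\Phi_n(\theta(0))=\E^{2\pi i[x_{n+1}(1)-x_n(0)]}$. This is a product of one
phase factor per layer. As a function of the $\theta$ entering its layer, each
factor has modulus one and $[\,\cdot\,]\le A$. Inserting these factors layer
by layer gives
\begin{equation}
[\cL u]\le\frac AN[u],\qquad [\cL(\Phi_nu)]\le\frac AN\big(\|u\|+[u]\big).
\label{contract}
\end{equation}
The phase $\Phi_n$ contains at most $2D+4$ factors $\E^{2\pi i\varphi}$, each
with a uniformly distributed argument, and
$\av{|\E^{2\pi i\varphi}-1|}\le\sqrt{2-2a}$. In lattice I there is one further
factor, which lies within $2\pi/N$ of $1$. Hence $\av{|\Phi_n-1|}\le\eta/2$
for large $N$.

To locate the correlations, add arbitrary multiples of $1/N$ to the initial
angles. This preserves the measure and leaves $\theta(t)$ unchanged, so the
added constants simply travel with the shifts. Every smooth local observable
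is a finite sum of terms
$u(\theta)\exp[2\pi i\sum_n(k_nx_n+l_ny_n)]$, with integer charges $k_n,l_n$
defined modulo $N$. The average of a product of two such terms, taken at
different times, vanishes unless their charges cancel after transport. For $w$
this proves the first part of Eq.~(\ref{peaks}). In general, charged terms are
correlated only within a bounded distance of $n=\pm t$. By
Eq.~(\ref{contract}), the connected correlations of neutral terms are
$O((A/N)^t)$, uniformly in $n$. Smooth local observables are dense in $L^2$,
so both lattices are mixing.

For the height of the peak, put $u_0=1$ and $u_{t+1}=\cL(\Phi_tu_t)$. Then
$\av{u_t}=\av{\E^{2\pi i[x_t(t)-x_0(0)]}}$. This number is real, because the
dynamics commutes with a change of sign of all angles. The charge rule gives
$C(t,t)=\av{u_t}/2$ for $t\ge1$. Suppose that $[u_t]\le|\av{u_t}|$, as is true
at $t=0$. Then $\|u_t\|\le2|\av{u_t}|$, and for large $N$
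\[
|\av{u_{t+1}}|=|\av{\Phi_tu_t}|\ge(1-\eta)|\av{u_t}|,\qquad
[u_{t+1}]\le\frac{3A}{N}|\av{u_t}|\le|\av{u_{t+1}}| .
\]
Induction, together with the same argument for $y$, completes the proof of
Eq.~(\ref{peaks}).

It remains to follow infinitesimal perturbations. In lattice I, call the bond
$(n,n+1)$ closed if $(x_n,y_{n+1})$ lies in a core, and open otherwise. On a
closed bond the coupling exchanges $\delta x_n$ and $\delta y_{n+1}$, up to a
sign. The shifts then return each component to the site it came from. A
perturbation can therefore reach site $j>0$ only if the bonds
$(0,1),\dots,(j-1,j)$ are open at strictly increasing times.

Let $\chi(\theta)\ge0$ be a smooth function of the two variables of a bond,
independent of $N$, with $\chi\ge1$ outside the core and
$\av\chi\le3\epsilon/2$. By Eq.~(\ref{contract}), $\cL\chi\le2\epsilon$ for
large $N$. Thus $\av{\chi(\theta(t'))\Psi}\le2\epsilon\av\Psi$ for every
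nonnegative function $\Psi$ of $\theta(t'+1)$. Apply this repeatedly, starting
from the earliest time. The probability that the perturbation has reached
$\pm j$ by time $t$, where $j=\lceil\eta t\rceil$, is at most
\begin{equation}
2\binom tj(2\epsilon)^j\le2\Big(\frac{2\E\epsilon t}{j}\Big)^j
\le2^{1-\eta t}.
\end{equation}
The Borel-Cantelli lemma gives the almost sure statement. The perturbation
never extends beyond $|n|=t$, so the same estimate gives
$\lambda(\mu)\le\lambda(0)+\eta\mu$, with $\lambda(0)$ finite. Hence
$\Lambda(v)=-\infty$ for $|v|>\eta$.

In lattice II, all entries of the Jacobian are nonnegative. For large $N$, the
shears (\ref{shear}) pass $\delta y_n$ to every $\delta y_{n+j}$ with
$|j|\le2D$, each with a coefficient of at least $1$. After the shift and the
local maps, every displacement in $[-D,D]$ occurs with a coefficient of at
least $2$. Keeping a single path gives $|G_n(t)|\ge2^t$ for $|n|\le Dt$.
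Therefore $\lambda(\mu)\ge\ln2+D\mu$, and Theorem 2 is proved.

Lattice I realizes the mechanism found numerically in Ref.~\cite{TGP}, where
finite perturbations are carried by narrow regions of large slope. It also
explains why Theorem 1 involves an average. The analogue of
Eq.~(\ref{poincare}) bounds $|C(t,t)|$ by a constant times $\av{|G_t(t)|}$.
Thus $\Lambda_1(1)\ge\ln(1-\eta)$ in this lattice, although
$\Lambda(1)=-\infty$.

In conclusion, smoothness, mixing, and uniform chaos do not tie the velocity
of correlations to a zero of the typical convective spectrum. The ratio
$|\overline v|/v^*$ can be arbitrarily large or arbitrarily small. In
oscillator chains, the conservation laws instead impose the thermodynamic
bound (\ref{speed}) on the mean spectrum. At a regular state, the speed of
sound is a zero of that spectrum only in the absence of chaos. I have not
proved the strict inequality $v^*>c$ for the typical spectrum of the FPU chain
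itself. It is supported by Table~\ref{tab} and remains open.

\begin{table}
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
System & $v^*$ & Sound or correlation speed\\
\hline
FPU, $e=8.8$ & $2.46\pm0.01$ & $c<2.37$\\
FPU, $e=1$ & $1.55\pm0.01$ & $c<1.51$\\
Lattice I & $\le\eta$ & $|\overline v|=1$\\
Lattice II & $\ge D$ & $|\overline v|=1$\\
\hline
\end{tabular}
\end{center}
\caption{The edge $v^*$ of the unstable part of the typical spectrum, compared
with the speed of sound or of correlations. The two FPU values of $v^*$ are
numerical results quoted from Ref.~\cite{GHPV}. All other entries follow from
Eq.~(\ref{moment}) and Theorem 2. No discrepancy is claimed at $e=0.1$, the
third energy studied in Ref.~\cite{GHPV}.}
\label{tab}
\end{table}

\begin{thebibliography}{99}

\bibitem{GHPV} G. Giacomelli, R. Hegger, A. Politi, and M. Vassalli,
arXiv:chao-dyn/9911025; Phys. Rev. Lett. {\bf 85}, 3616 (2000).
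\bibitem{DK} R.J. Deissler and K. Kaneko, Phys. Lett. A {\bf 119}, 397 (1987).
\bibitem{PT} A. Politi and A. Torcini, Chaos {\bf 2}, 293 (1992).
\bibitem{KHN} V. Khemani, D.A. Huse, and A. Nahum, Phys. Rev. B {\bf 98},
144304 (2018).
\bibitem{TGP} A. Politi and A. Torcini, Europhys. Lett. {\bf 28}, 545 (1994);
A. Torcini, P. Grassberger, and A. Politi, J. Phys. A {\bf 28}, 4533 (1995).
\bibitem{Das} A. Das {\it et al.}, Phys. Rev. Lett. {\bf 121}, 024101 (2018).
\bibitem{BBM} T. Bilitewski, S. Bhattacharjee, and R. Moessner,
arXiv:2011.04700.
\bibitem{Spohn} H. van Beijeren, Phys. Rev. Lett. {\bf 108}, 180601 (2012);
H. Spohn, J. Stat. Phys. {\bf 154}, 1191 (2014).
\bibitem{Del} See L.V. Delacr\'etaz, {\it Boulder Lectures on Thermal Dynamics
and Hydrodynamic EFTs}, arXiv:2606.02391.
\bibitem{Lucas} A. Lucas, arXiv:1710.01005.
\bibitem{MKP} M. Medenjak, C. Karrasch, and T. Prosen, Phys. Rev. Lett.
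{\bf 119}, 080602 (2017); see also B. Doyon, arXiv:1912.01551.
\bibitem{MPPT} C. Marchioro, A. Pellegrinotti, M. Pulvirenti, and L. Triolo,
J. Stat. Phys. {\bf 19}, 499 (1978).
\bibitem{Zyg} A. Zygmund, {\it Trigonometric Series} (Cambridge University
Press, Cambridge, 1959), Vol. II, Chap. X.
\bibitem{BH} S.G. Bobkov and C. Houdr\'e, Ann. Probab. {\bf 25}, 184 (1997).
\bibitem{GS} R.O. Grigoriev and H.G. Schuster, arXiv:chao-dyn/9706008.
\bibitem{SBJ} J. Slipantschuk, O.F. Bandtlow, and W. Just, Nonlinearity
{\bf 26}, 3231 (2013).
\bibitem{AK} D.V. Anosov and A.B. Katok, Trans. Moscow Math. Soc. {\bf 23}, 1
(1970).

\end{thebibliography}
\end{document}
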